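# A monotonicity proof of faster rates for policy learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luedtke and Chambaz proved that an empirical value maximizer over a Donsker class of policies has regret $o_P(n^{-1/2})$. No margin condition is needed, and an optimal policy need not exist or be unique. Their proof shows that the learned policy approaches the set of optimal policies in a compact closure of the class. We give a proof that does not locate the learned policy at all. It subtracts two one-line inequalities and uses the fact that a bounded monotone function has a limit. We also show that the coefficient $1+o_P(1)$ in their accompanying regret inequality must be $2+o_P(1)$, and we prove the inequality with this sharp coefficient.

## 1. Introduction

### 1.1 The theorem

Let $O=(X,A,Y)\sim P$ consist of a context, an action $A\in\{-1,1\}$ and a bounded reward. Put
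$$p(a\mid x)=P(A=a\mid X=x),\qquad Q(a,x)=\mathbb E[Y\mid A=a,X=x],$$
and assume that $p$ is bounded away from zero. After discarding a null set, these bounds hold everywhere. Let $P_n$ be the empirical measure of $n$ independent copies of $O$, and let $\|\cdot\|$ be the $L^2(P)$ norm.

A *policy* is a measurable map $\pi$ from contexts to $\{-1,1\}$. Its value and influence function are
$$V(\pi)=\mathbb E\,Q(\pi(X),X),\qquad 
f_\pi(o)=\frac{\mathbf 1\{a=\pi(x)\}}{p(a\mid x)}\,[y-Q(a,x)]+Q(\pi(x),x)-V(\pi).$$

Fix a nonempty class $\Pi$ of policies. The *regret* of $\pi$ is $R(\pi)=\sup_\Pi V-V(\pi)$. Given an estimator $\widehat V$ of $V$ and a data-dependent policy $\hat\pi\in\Pi$, define the remainder and the optimization error by
$$\mathrm{Rem}_n=\sup_{\pi\in\Pi}\big|\widehat V(\pi)-V(\pi)-(P_n-P)f_\pi\big|,
\qquad \eta_n=\sup_\Pi\widehat V-\widehat V(\hat\pi).$$
Let $\overline\Pi^\star$ be the set of policies of regret zero in the $L^2(P)$ closure $\overline\Pi$ of $\Pi$. With the usual convention $\inf\emptyset=+\infty$, put
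$$\mathrm{EP}_n=\liminf_{s\downarrow0}\ \inf_{\pi^\star\in\overline\Pi^\star}\ \sup_{\pi\in\Pi:\,\|\pi-\pi^\star\|\le s}(P_n-P)(f_{\hat\pi}-f_\pi).$$

A class $\mathcal G$ is *Donsker* if $\sqrt n(P_n-P)$ converges weakly to a tight Borel limit in $\ell^\infty(\mathcal G)$, the space of bounded real functions on $\mathcal G$ with the supremum norm. Weak convergence, written $\rightsquigarrow$, is understood as in [12]. Probabilities of nonmeasurable events are outer probabilities.

**Theorem 1** (Luedtke and Chambaz, with the sharp coefficient).

**(a)** *For every class $\Pi$,*
$$0\le R(\hat\pi)\le \mathrm{EP}_n+2\,\mathrm{Rem}_n+\eta_n .$$

**(b)** *If $\Pi$ is Donsker and $\mathrm{Rem}_n+\eta_n=o_P(n^{-1/2})$, then $R(\hat\pi)=o_P(n^{-1/2})$.*

Theorem 1 of [7] assumes that $\Pi$ is Donsker and that $\eta_n=o_P(\mathrm{Rem}_n)$. Its rate assertion is therefore contained in (b). Under the same assumptions, (a) reads
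$$0\le R(\hat\pi)\le \mathrm{EP}_n+[2+o_P(1)]\,\mathrm{Rem}_n.$$

In [7] this inequality is printed with $1+o_P(1)$, although the proof there works only up to a multiplicative constant. **The printed coefficient is false.** Section 4 gives an example that satisfies every hypothesis and attains the coefficient $2$ exactly. The correction does not affect the rate. All references to [7] are to the arXiv version.

### 1.2 Previous proofs

When the optimum is unique, the fast rate for empirical risk minimization over Donsker classes appears in Koltchinskii's lecture notes [6]; see the discussion in [7, §3.1]. Caponnetto and Rakhlin [1] showed that, over a Donsker class, almost-minimizers of the empirical risk approach one another even when the optimum is not unique.

The proof of Theorem 1 in [7, Appendix A] uses six lemmas and a corollary. It first transfers the Donsker property from $\Pi$ to $\{f_\pi\}$. The rest is a localization argument with four parts:

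1. The closure $\overline\Pi$ is compact and contains an optimal policy.
2. Every policy of small regret is close to $\overline\Pi^\star$.
3. A preliminary estimate shows that $\hat\pi$ has small regret.
4. The limiting Gaussian process has uniformly continuous paths. A semicontinuity lemma for a nested supremum–infimum functional turns this into the faster rate.

Localization is also the method of Whitehouse, Brunskill and Syrgkanis [13, Theorem 5.1 and Appendix D]. They prove a version in expectation for adaptively collected data, assuming a closed policy class of finite Natarajan dimension. They remark that dropping closedness would greatly complicate their analysis. They do not assume weak convergence, and we do not reprove their result.

In binary classification, Hanneke and Xu [5] obtain $o(n^{-1/2})$ excess risk for empirical risk minimizers over VC classes. Hanneke and Moran [4] characterize the classes for which some learner attains this rate.

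### 1.3 What is new

The contribution is the proof. All four localization steps are replaced by one inequality, (2) below, together with monotonicity in a real parameter. The argument for (b) uses no distance between policies, no closure and no optimal policy. It has no consistency step and makes no appeal to equicontinuity or to continuity of sample paths.

Sections 2 and 3 contain the whole proof. They quote two textbook facts.

- **Portmanteau theorem** [12, Theorem 1.3.4]. If $Z_n\rightsquigarrow Z$ in a metric space, then $\limsup_n\Pr(Z_n\in C)\le\Pr(Z\in C)$ for every closed set $C$.
- **Product rule** [12, Example 2.10.10]. If $\mathcal G$ is a uniformly bounded Donsker class and $w$ is a bounded measurable function, then $\{wg:g\in\mathcal G\}$ is Donsker.

Neither fact concerns optimization, and neither goes beyond the tools of [7]. That proof uses the continuous mapping theorem and the more general permanence result [12, Theorem 2.10.6].

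The ingredients have classical relatives. The quantity $M_k$ below is a difference quotient of the supremum functional. Its limit is the directional derivative used to study optimal *values* by Shapiro [11], Römisch [10], and Cárcamo, Cuevas and Rodríguez [2]. Inequality (2) is a chord inequality for a convex function, of the kind behind Griffiths' lemma [3] and the convergence of subgradients [9, §24]. Yang and Yuan [14] study regret in finite-dimensional linear problems through the convex optimal value function. We use none of these results. The saving comes from the observation that the limit of $M_k$ only has to exist, and never has to be identified.

## 2. The monotonicity lemma

**Lemma 2.** *Let $T$ be a set, and let $R:T\to[0,\infty)$ satisfy $\inf_T R=0$. Suppose that $Z_n\rightsquigarrow Z$ in $\ell^\infty(T)$. Let $r_n>0$ and $\varepsilon_n\ge0$ be possibly random, with $r_n\to\infty$ and $\varepsilon_n\to0$ in probability. If $\hat t_n\in T$ satisfies*
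$$Z_n(\hat t_n)-r_nR(\hat t_n)\ \ge\ Z_n(t)-r_nR(t)-\varepsilon_n\qquad\text{for all }t\in T,\tag{1}$$
*then $r_nR(\hat t_n)\to0$ in probability.*

*Proof.* For $z\in\ell^\infty(T)$ and real $k>0$, put
$$M_k(z)=\sup_{t\in T}\,[z(t)-kR(t)].$$
Since $R\ge0$, this is nonincreasing in $k$. Since $\inf R=0$, it lies in $[-\|z\|_\infty,\|z\|_\infty]$. So it decreases to a finite limit $M_\infty(z)$ as $k\to\infty$. Each $M_k$ is $1$-Lipschitz in $z$, hence so is $M_\infty$. Thus the functions $D_k=M_k-M_\infty$ are continuous and decrease pointwise to $0$.

Fix $k$. The definition of $M_k$ and hypothesis (1) give, respectively,
$$\begin{aligned}
Z_n(\hat t_n)-kR(\hat t_n)&\le M_k(Z_n),\\
Z_n(\hat t_n)-r_nR(\hat t_n)&\ge M_{r_n}(Z_n)-\varepsilon_n\ge M_\infty(Z_n)-\varepsilon_n .
\end{aligned}$$
Subtracting, we get
$$(r_n-k)\,R(\hat t_n)\le D_k(Z_n)+\varepsilon_n.\tag{2}$$

Let $\delta>0$. With probability tending to one, $r_n\ge2k$ and $\varepsilon_n\le\delta$. On that event, (2) shows that $r_nR(\hat t_n)\ge4\delta$ implies $D_k(Z_n)\ge\delta$. The set $\{D_k\ge\delta\}$ is closed, so the portmanteau theorem gives
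$$\limsup_{n\to\infty}\Pr\big(r_nR(\hat t_n)\ge4\delta\big)\le\Pr\big(D_k(Z)\ge\delta\big).$$
The left side does not depend on $k$. The right side tends to $0$ as $k\to\infty$, because $D_k(Z)\downarrow0$. ∎

## 3. Proof of Theorem 1

Put $u(o)=[y-Q(a,x)]/p(a\mid x)$, and define the bounded functions
$$b(o)=\tfrac12\big[u(o)+Q(1,x)+Q(-1,x)\big],\qquad 
w(o)=\tfrac12\big[a\,u(o)+Q(1,x)-Q(-1,x)\big].$$
We have $\mathbf 1\{a=\pi(x)\}=\tfrac12[1+a\pi(x)]$ and $\mathbb E[u(O)\mid A,X]=0$. Hence every policy satisfies
$$f_\pi=b+w\pi-V(\pi),\qquad V(\pi)=P(b+w\pi).\tag{3}$$

For $\pi\in\Pi$ we have $\widehat V(\pi)\le\widehat V(\hat\pi)+\eta_n$. On each side, replace $\widehat V$ by its expansion $V+(P_n-P)f$, at a cost of at most $\mathrm{Rem}_n$ per side. This gives
$$R(\hat\pi)\le R(\pi)+(P_n-P)(f_{\hat\pi}-f_\pi)+2\,\mathrm{Rem}_n+\eta_n\qquad\text{for all }\pi\in\Pi.\tag{4}$$

**Part (a).** Since $\hat\pi\in\Pi$, we have $R(\hat\pi)\ge0$. Let $s>0$ and $\pi^\star\in\overline\Pi^\star$. The set $B=\{\pi\in\Pi:\|\pi-\pi^\star\|\le s\}$ is nonempty. By (3) and Cauchy–Schwarz, every $\pi\in B$ has $R(\pi)=P[w(\pi^\star-\pi)]\le\|w\|s$. So (4) gives
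$$R(\hat\pi)\le\|w\|s+\sup_{\pi\in B}(P_n-P)(f_{\hat\pi}-f_\pi)+2\,\mathrm{Rem}_n+\eta_n .$$
Take the infimum over $\pi^\star$, and then the lower limit as $s\downarrow0$.

**Part (b).** By the product rule, the process $Z_n(\pi)=\sqrt n\,(P_n-P)(w\pi)$ converges weakly in $\ell^\infty(\Pi)$. By (3),
$$\sqrt n\,(P_n-P)(f_{\hat\pi}-f_\pi)=Z_n(\hat\pi)-Z_n(\pi).$$
Therefore (4), multiplied by $\sqrt n$, is hypothesis (1) with
$$T=\Pi,\qquad \hat t_n=\hat\pi,\qquad r_n=\sqrt n,\qquad \varepsilon_n=\sqrt n\,(2\,\mathrm{Rem}_n+\eta_n)=o_P(1).$$
Lemma 2 gives $\sqrt n\,R(\hat\pi)=o_P(1)$. ∎

## 4. The coefficient 2 is sharp

**Proposition 3.** *There are a distribution $P$, a Donsker class $\Pi$, an estimator $\widehat V$ and an exact maximizer $\hat\pi$ of $\widehat V$ such that, almost surely and for every $n$,*
$$\mathrm{Rem}_n=\frac1{2n}\qquad\text{and}\qquad R(\hat\pi)=\mathrm{EP}_n+2\,\mathrm{Rem}_n.$$

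*Proof.* Let $X$ be uniform on $[0,1]$, let $A$ be an independent fair sign, and let $Y=A/2$. Let $\Pi$ consist of the policies
$$\pi_t(x)=1-2\cdot\mathbf 1\{x\le t\},\qquad 0\le t\le1.$$
This class is Donsker by Donsker's classical theorem. It is closed because $\|\pi_t-\pi_{t'}\|=2|t-t'|^{1/2}$. If $F_n$ is the empirical distribution function of $X_1,\dots,X_n$, then
$$V(\pi_t)=\tfrac12-t,\qquad R(\pi_t)=t,\qquad (P_n-P)f_{\pi_t}=t-F_n(t),\qquad \overline\Pi^\star=\{\pi_0\}.$$

Define
$$\widehat V(\pi_t)=\frac12-\Big|F_n(t)-\frac1{2n}\Big|.$$
The error $\widehat V(\pi_t)-V(\pi_t)-(P_n-P)f_{\pi_t}$ equals $-1/(2n)$ when $F_n(t)=0$, and $1/(2n)$ otherwise. Hence $\mathrm{Rem}_n=1/(2n)$.

Let $\tau=\min_iX_i$ and $\hat\pi=\pi_\tau$. Almost surely $\tau>0$ and $F_n(\tau)=1/n$, so $\hat\pi$ maximizes $\widehat V$ exactly. Since $F_n$ vanishes on $[0,\tau)$, we get $\mathrm{EP}_n=\tau-1/n$. Therefore $R(\hat\pi)=\tau=\mathrm{EP}_n+2\,\mathrm{Rem}_n$. ∎

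The coefficient $1$ becomes correct if $\mathrm{Rem}_n$ is redefined as the oscillation of the error $\widehat V(\pi)-V(\pi)-(P_n-P)f_\pi$ over $\Pi$, that is, its supremum minus its infimum. Only this oscillation enters (4).

## 5. Two complements

Neither statement in this section is part of Theorem 1 or is used in its proof.

### 5.1 The general theorem of Luedtke and Chambaz

Section 4.1 of [7] extends the fast rate to other value functions, action sets and sampling schemes. Lemma 2 gives this extension immediately.

**Corollary 4.** *Let $V$ be a real function that is bounded above on a nonempty set $\Pi$, and put $R=\sup_\Pi V-V$. Suppose that $Z_n\rightsquigarrow Z$ in $\ell^\infty(\Pi)$, that $0<r_n\to\infty$ in probability, and that $\widehat V$ and $\hat\pi\in\Pi$ satisfy*
$$\rho_n:=\sup_\Pi\big|r_n(\widehat V-V)-Z_n\big|=o_P(1),\qquad 
\eta_n:=\sup_\Pi\widehat V-\widehat V(\hat\pi)=o_P(r_n^{-1}).$$
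*Then $R(\hat\pi)=o_P(r_n^{-1})$.*

*Proof.* Hypothesis (1) holds with $\varepsilon_n=2\rho_n+r_n\eta_n$. ∎

To recover the statement in [7], take $Z_n(\pi)=\widetilde{\mathbb G}_nf_\pi$ in the notation used there. The optimization condition in that statement is printed as a minimization and must be read as a maximization. Its separate assumptions that $\Pi$ is totally bounded, and that $V$, $\pi\mapsto f_\pi$ and the limiting paths are uniformly continuous, are not needed.

### 5.2 The size of $\mathrm{EP}_n$

Just before their theorem, Luedtke and Chambaz also announce that $\mathrm{EP}_n=o_P(n^{-1/2})$. Our proof bypasses this fact, but it can be recovered. Compactness enters here because $\mathrm{EP}_n$ is defined through $\overline\Pi^\star$.

**Proposition 5.** *Under the hypotheses of Theorem 1(b), $\mathrm{EP}_n=o_P(n^{-1/2})$.*

*Proof.* A uniformly bounded Donsker class is totally bounded in $L^2(P)$, and its limit process almost surely has uniformly $L^2(P)$-continuous paths [12, §2.1]. Apply the first fact to $\Pi$ and the second to $\{w\pi:\pi\in\Pi\}$. Then $\overline\Pi$ is compact, and the limit $Z$ of the process $Z_n$ of Section 3 is almost surely uniformly continuous on $\Pi$. Since $V$ is continuous by (3), the set $\overline\Pi^\star$ is nonempty.

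Part (a) gives $\mathrm{EP}_n\ge-2\,\mathrm{Rem}_n-\eta_n$, so only an upper bound is needed. The functional
$$L(z)=\limsup_{s\downarrow0}\ \sup_{\pi^\star\in\overline\Pi^\star}\ \inf_{\pi\in\Pi:\,\|\pi-\pi^\star\|\le s}z(\pi)$$
is finite and $1$-Lipschitz on $\ell^\infty(\Pi)$. For each fixed $k$,
$$\sqrt n\,\mathrm{EP}_n=Z_n(\hat\pi)-L(Z_n)\le M_k(Z_n)-L(Z_n)+kR(\hat\pi),$$
and the last term is $o_P(1)$ by part (b). Apply the portmanteau theorem and then let $k\to\infty$. For every $\delta>0$ this gives
$$\limsup_n\Pr\big(\sqrt n\,\mathrm{EP}_n\ge2\delta\big)\le\Pr\big(M_\infty(Z)-L(Z)\ge\delta\big).$$

It remains to show that $L(z)\ge M_\infty(z)$ for every bounded, uniformly continuous $z$. For each integer $k\ge1$, choose $\pi_k\in\Pi$ with
$$z(\pi_k)-kR(\pi_k)\ge M_\infty(z)-1/k.$$
Then $R(\pi_k)\to0$ and $z(\pi_k)\ge M_\infty(z)-1/k$. A subsequence of $(\pi_k)$ converges to some $\pi^\star\in\overline\Pi^\star$. If $\omega$ is the modulus of continuity of $z$, it follows that $z(\pi)\ge M_\infty(z)-\omega(2s)$ whenever $\pi\in\Pi$ and $\|\pi-\pi^\star\|\le s$. Let $s\downarrow0$. ∎
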